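# Inconsistency of Variable Selection Using Sparse Bayesian Additive Regression Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sparse versions of Bayesian additive regression trees (BART) select predictors by their posterior inclusion probabilities. We show that, under the default sparsity priors, this is inconsistent in high dimension, even when the Gaussian model is correct and the irrelevant predictors are independent of everything else. For every non-additive analytic regression function and every fixed number of trees, the posterior uses polynomially many noise predictors once $\log p$ exceeds a power of $\log n$. For Friedman's function it suffices that $p$ exceed a power of $n$. With binary noise predictors and enough trees, the expected number of false positives in the median probability model exceeds $n^{1/3}$, and no other fixed threshold repairs this. The results cover the Dirichlet splitting prior and the beta-binomial spike-and-forest prior.

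## 1 Introduction

Variable selection asks which of many candidate predictors affect a response. When the effects are nonlinear and interact, BART (Chipman et al., 2010) is a common tool. Luo and Daniels (2021) review the selection methods built on it. Some calibrate an importance measure by permutation (Bleich et al., 2014). Others change the prior to encourage sparsity and report the median probability model (Barbieri and Berger, 2004). The second group consists of DART (Linero, 2018) and the spike-and-forest prior (Ročková and van der Pas, 2020; Liu et al., 2021). Whether these posteriors find the relevant predictors in large samples is the basic question about them.

Existing guarantees concern other priors or weaker conclusions. Liu et al. (2021) prove selection consistency for forests under strong complexity penalties, but compute with a beta-binomial prior. Linero and Yang (2018) and Jeong and Ročková (2023) obtain contraction rates for a Dirichlet prior with parameters $\alpha/p^{\xi}$, $\xi>1$, whereas the default is $\xi=1$. Ghosh et al. (2025) show, for a related model with slowly growing dimension, that the total splitting probability of irrelevant variables vanishes. This does not control inclusion probabilities. Jiang and Tokdar (2021) prove selection consistency for Gaussian process priors. Ye and Li (2025) observe false discoveries by DART in simulations. To our knowledge, selection consistency under the default sparsity priors has been neither proved nor disproved.

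We disprove it for a broad class of smooth functions. The cause is that a split on a noise predictor routes observations at random, so on average it represents the *mean* of its subtrees. A forest can use this to imitate extra trees. With many predictors available, the imitation raises the marginal likelihood by an exponential factor.

A similar preference for mixtures underlies the inconsistency found by Grünwald and van Ommen (2017) in misspecified linear models. Here the error distribution is correct, and the mixtures arise from the sum over predictors. Our proofs use hyperbolic cross approximation (Dũng et al., 2018), a second moment calculation of the kind used for the random energy model (Derrida, 1981), and the box inequality (Gowers, 2007). Heo and Jeong (2026) combine an approximation bound with control of the number of leaves to bound contraction rates from below, and one part of our argument has the same outline.

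Section 2 describes the model and the priors. Section 3 states the results, Section 4 applies them to standard examples, and Section 5 discusses their limits. All proofs are in the Supplementary Material.

## 2 Review of BART

### 2.1 Model Specification

We observe independent pairs $(x_i,y_i)$, $i=1,\dots,n$, with

$$y_i=f_0(x_i)+\epsilon_i,\qquad \epsilon_i\sim N(0,1).$$

The errors are independent of the predictors, and their variance is known. The $p$ predictors are independent. The function $f_0$ is fixed and depends on the first $q$ of them, which are Uniform$(0,1)$. Each remaining *noise predictor* is either Uniform$(0,1)$ or Bernoulli$(1/2)$, in any proportion.

The regression function is modeled as a sum $f$ of $M$ trees. Given a probability vector $s=(s_1,\dots,s_p)$, the trees are independent. A node of depth $\ell$ splits with probability $\gamma(1+\ell)^{-\beta}$. It uses predictor $j$ with probability $s_j$, and the cutpoint is uniform on the corresponding side of its cell in $[0,1]^p$, as in Linero and Yang (2018). Leaf values are independent $N(0,\tau^2)$. The hyperparameters $M\ge1$, $\gamma\in(0,1)$ and $\beta,\tau>0$ are fixed. We write $\Pi$ for the prior and $\Pi_n$ for the posterior.

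### 2.2 Existing BART-Based Variable Selection Methods

A forest *uses* a predictor if one of its rules splits on it. The inclusion probability of predictor $j$ is $\pi_j=\Pi_n(j\text{ is used})$. The median probability model selects the predictors with $\pi_j\ge1/2$.

We need only one property of the prior on $s$.

**Condition P.** There is a constant $A_0$ such that every sequence $j_1,\dots,j_k$ with $k\le n$ and $r$ distinct values satisfies
$$E(s_{j_1}\cdots s_{j_k})\ge p^{-r-A_0}\,n^{-A_0k}.$$

#### 2.2.1 DART

Here $s\sim\text{Dirichlet}(\alpha/p,\dots,\alpha/p)$. The expectation is at least $(\alpha/p)^r(\alpha+k)^{-k}$, so Condition P holds for fixed $\alpha$. It also holds under the default hyperprior $\alpha/(\alpha+p)\sim\text{Beta}(1/2,1)$, which gives $[1,2]$ a probability of order $p^{-1/2}$.

#### 2.2.2 Spike-and-forest prior

Here a subset of predictors is drawn from the beta-binomial$(1,1)$ prior, and $s$ is uniform on it. The expectation is at least $p^{-r-2}r^{-k}$, so Condition P holds. This is the prior behind ABC Bayesian forests.

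## 3 New Results

### 3.1 What $M$ Trees Can Approximate

For $S\subseteq\{1,\dots,q\}$, let $\partial_S f_0$ be the derivative taken once in each coordinate of $S$. Let $\mathcal I=\{S:\partial_Sf_0\not\equiv0\}$, a family closed under taking subsets.

**Condition F.** The function $f_0\in C^q([0,1]^q)$ depends on all $q$ coordinates. At some point, $\partial_Sf_0\neq0$ for every nonempty $S\in\mathcal I$.

Every real analytic function of the $q$ coordinates satisfies this. For $a\in[0,\infty)^q$, write $|a|=\sum_l a_l$ and $[0,a]=\prod_l[0,a_l]$.

**Definition 3.1 (Covering exponent).** Let $\mathcal P=\{t\in[0,\infty)^q:\operatorname{supp}t\in\mathcal I,\ |t|\le1\}$. Define
$$d=\min\Big\{\max_m|a^m|:\ \mathcal P\subseteq\bigcup_{m=1}^M[0,a^m]\Big\},\qquad K=\Big(\frac n{\log n}\Big)^{d/(d+2)}.$$
The pair $(f_0,M)$ is *rigid* if some finite subset of $\mathcal P$ gives the same minimum. Put $\omega=1$ for rigid pairs and $\omega=\log n$ otherwise.

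The minimum exists by compactness. A box with $|a|=1$ contains at most one point with $|t|=1$. Hence **$d>1$ unless $f_0$ is additive and $q\le M$**. Rounding up to a grid shows that $d\to1$ as $M\to\infty$. For $M=1$ we have $d=q$.

Below, $c$ and $C$ are positive constants that depend only on $f_0$, the hyperparameters and $A_0$. All statements are for sufficiently large $n$.

**Lemma 3.2.** *Under Condition F there is $\kappa=c\,\omega^{-C}\le1$ with the following property. If each tree of a forest $f$ has at most $k$ splits, on any predictors, where $1\le k\le n$, then*
$$P_x\big(|f(x)-f_0(x)|\ge\kappa k^{-1/d}\big)\ge2\kappa .$$

*Remark.* Balancing the squared error $nk^{-2/d}$ against the cost $k\log n$ of the leaves gives $k=K$.

*Proof.* See Section S.2 of the Supplementary Material.

### 3.2 Noise Predictors Raise the Marginal Likelihood

Let $Z$ be the marginal likelihood divided by the likelihood at $f_0$.

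**Lemma 3.3.** *Assume Conditions F and P and $d>1$. There are $C,\eta>0$ such that, if $C\log n\le\log p\le n^\eta$, then with probability tending to one*
$$\log Z\ge-\frac{CK\log n}{\Gamma},\qquad \Gamma=\Big(\frac{\log p}{\log n}\Big)^{2/(3q(d+2))}.$$

*Remark.* The bound improves as noise predictors are added. Forests that use few of them will be shown to contribute at most $\exp(-c\,\omega^{-C}K\log n)$.

*Proof.* See Section S.3.

### 3.3 Inconsistency of the Posterior

**Theorem 3.4.** *Assume Conditions F and P and $d>1$. There are $c,C,\eta>0$ such that, if*
$$C\omega^C\log n\le\log p\le n^\eta,\tag{1}$$
*then the posterior probability of the following event tends to one in probability:*

*(a) every relevant predictor is used;*

*(b) more than $c\,\omega^{-C}K\log n/\log p$ noise predictors are used;*

*(c) $\displaystyle\frac1n\sum_{i=1}^n\{f(x_i)-f_0(x_i)\}^2\ge\frac{K\log n}{n}\Big(\frac{\log p}{\log n}\Big)^{c}$.*

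*In particular, the posterior probability of the true set of predictors tends to zero.*

*Remark.* For rigid pairs, the lower bound in (1) is $p\ge n^C$. For small $\eta$, the count in (b) exceeds $n^{1/3}$.

Part (c) shows that estimation also suffers. For $M=1$, its first factor is $(\log n/n)^{2/(q+2)}$. When $\log p=n^\eta$, the posterior therefore misses the sparse minimax squared rate for Lipschitz functions, $n^{-2/(q+2)}+(\log p)/n$ (Yang and Tokdar, 2015), by a power of $n$.

*Proof.* See Section S.4.

### 3.4 False Positives in the Median Probability Model

Theorem 3.4 leaves open that different posterior draws use different noise predictors, so that each $\pi_j$ stays small. The next result shows that this does not rescue thresholding. Let $\mathrm{FP}_\lambda$ be the number of noise predictors with $\pi_j>\lambda$.

**Theorem 3.5.** *In the setting of Theorem 3.4, suppose also that $d<2$ and that all noise predictors are binary. There is $C'$ such that, after decreasing $\eta$ if necessary, for every fixed $\lambda\in(0,1)$,*
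$$E(\mathrm{FP}_\lambda)\ge\frac{K}{(\log p)^{C'}}\ge n^{1/3},\qquad P\Big(\mathrm{FP}_\lambda\ge\frac K{(\log p)^{C'}}\Big)\ge\frac1{(\log p)^{C'}}.$$

*Remark.* The condition $d<2$ holds for all sufficiently large $M$. The posterior concentrates on forests with at most $4K\log n$ splits. Up to logarithms, the expected number of false positives is thus as large as the whole forest.

*Proof.* See Section S.5.

## 4 Examples

**Example 1 (One interaction).** Suppose $f_0$ is analytic and is the sum of a non-additive function of $(x_1,x_2)$ and $r$ nonconstant functions of other single coordinates. Let $N=M-r\ge1$. Then the pair is rigid and $d=1+1/N$.

To cover $\mathcal P$, use one box for each additive coordinate, and the $N$ boxes with corners $(i/N,\,1-(i-1)/N)$, $1\le i\le N$, in the first two coordinates. For the converse, take the unit vectors of the $r$ additive coordinates and the points $(i/N,\,1-i/N)$, $0\le i\le N$. Some box contains two of these $M+1$ points, and any such box has $|a|\ge1+1/N$.

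**Example 2 (Friedman's function).** The benchmark
$$f_0(x)=10\sin(\pi x_1x_2)+20(x_3-0.5)^2+10x_4+5x_5$$
of Friedman (1991) is Scenario C.C.1 of Luo and Daniels (2021). Example 1 applies with $r=3$. For $M\ge4$, Theorem 3.4 holds for $p\ge n^C$, with
$$K=(n/\log n)^{(M-2)/(3M-8)}.$$
With binary noise predictors, Theorem 3.5 holds for all $M\ge5$. This includes the usual choices $M=20$, $50$ and $200$.

**Example 3 (Many additive effects).** If $f_0$ is additive and $q>M$, the unit vectors show that the pair is rigid with $d=\lceil q/M\rceil$. Theorem 3.4 then holds for $p\ge n^C$, even for a linear $f_0$.

## 5 Discussion and Future Work

A prior that charges about $1/p$ for each new predictor offsets the number of candidates. It does not offset their collective ability to reduce approximation error. The default DART and spike-and-forest posteriors retain all relevant predictors, but they also take in a growing number of irrelevant ones.

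Several limits should be noted. The theorems concern the exact posterior, not a finite MCMC or ABC run. We have not tracked the constants, so the results say nothing about moderate $p$. Theorem 3.5 proves inconsistency in expected Hamming loss. We have not proved that the median probability model errs with probability tending to one, or even bounded away from zero, nor treated continuous noise predictors in that theorem. Additive functions with $q\le M$ remain open. So does the Dirichlet prior with fixed $\xi>1$, which is a natural candidate for a repair.

---

# Supplementary Material

## S.1 Notation and a Preliminary Bound

Put $\Lambda=\log p$ and $F=K\log n=nK^{-2/d}$. "W.h.p." means with probability tending to one. Constants may change from line to line. The exponent $\eta$ is chosen last, so that each fixed power of $\Lambda$ below is negligible against the positive power of $n$ with which it is compared.

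Let $X$ be the design and $\|\cdot\|$ the Euclidean norm. The *size* of a forest $\theta$ is its total number of splits. If $\theta$ has function $f$, set
$$b=(f(x_i)-f_0(x_i))_{i\le n},\qquad \mathcal L(\theta)=e^{\langle\epsilon,b\rangle-\|b\|^2/2},\qquad Z(\mathcal A)=\int_{\mathcal A}\mathcal L\,d\Pi .$$
Then $\Pi_n(\mathcal A)=Z(\mathcal A)/Z$. For sets $\mathcal A$ that depend only on $X$,
$$E\{Z(\mathcal A)\mid X\}=\Pi(\mathcal A).\tag{S.1}$$

**Lemma S.1.** *There is $B=CF\Lambda$ such that, with probability at least $1-Ce^{-F}$,*
$$Z(\text{size}>4F\ \text{ or }\ \|b\|^2>B)\le2e^{-3F}.$$

*Proof.* Beyond a fixed depth, the splitting probability is at most $1/(4e)$. Induction over finite truncations gives $Ee^{\text{size}}\le2$ for a subtree rooted there, because $1+(4e)^{-1}e\cdot2^2=2$. Hence $Ee^{\text{size}}\le C$ for the forest, and $\Pi(\text{size}>4F)\le Ce^{-4F}$. Apply (S.1) and Markov's inequality.

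Forests of size at most $4F$ partition the sample in at most $e^{CF\Lambda}$ ways. For each, $b$ lies in a linear space of dimension at most $4F+M+1$. By the chi-squared tail bound, with probability at least $1-e^{-F}$ the projection of $\epsilon$ on every such space has squared norm at most $B/16$. Then $\|b\|^2>B$ implies $\mathcal L\le e^{-\|b\|^2/4}\le e^{-3F}$. ∎

Throughout, $\mathcal G=\{\text{size}\le4F,\ \|b\|^2\le4B\}$.

## S.2 Proof of Lemma 3.2

Fix the noise coordinates. Each tree then partitions $[0,1]^q$ into at most $2k$ boxes, and it suffices to prove the bound for this slice. Choose a subcube $Q$ on which $|\partial_Sf_0|\ge c$ for all nonempty $S\in\mathcal I$.

**Test points.** Let $N=\lceil\log n\rceil$. In the rigid case, let $\mathcal W$ be the finite set of Definition 3.1. Otherwise let $\mathcal W=\mathcal P\cap(\mathbb Z/N)^q$. In both cases $\#\mathcal W\le C\omega^q$, and
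$$\max_m|a^m|<d-q/N\ \Longrightarrow\ \text{some }t\in\mathcal W\text{ lies in no }[0,a^m].\tag{S.2}$$
In the second case, this holds because enlarging every side of a cover of $\mathcal W$ by $1/N$ gives a cover of $\mathcal P$.

**A set on which each tree is flat in one direction.** Let $\delta^m_l(x)$ be the distance in direction $l$ from $x$ to the boundary of its leaf in tree $m$. Discard leaves of volume below $c/k$ and points within relative distance $c$ of a face. For small $c$, at least half of $Q$ remains, and there $\prod_l\delta^m_l\ge c^{q+1}/k$ for all $m$.

Let $\rho=c_1k^{-1/d}$ and write $\delta^m_l=\rho^{a^m_l}$. Since $\log k\le N$,
$$(d-q/N)\log(1/\rho)\ge\log k-q/d+\tfrac12\log(1/c_1).$$
For small $c_1$, therefore, $|a^m|<d-q/N$ for all $m$. By (S.2) there are $t\in\mathcal W$ and a map $\varphi:\{1,\dots,M\}\to S=\operatorname{supp}t$ with
$$\delta^m_{\varphi(m)}(x)>\rho^{t_{\varphi(m)}}\quad\text{for all }m.\tag{S.3}$$
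One pair $(t,\varphi)$ works on a set $U\subseteq Q$ of measure at least $2v$, where $v=c/\#\mathcal W$.

**Mixed differences.** Suppose that $U'=\{x\in U:|f-f_0|<\delta\}$ has measure at least $v$. Cut each side $l\in S$ of $Q$ into $\lceil\rho^{-t_l}\rceil$ equal parts. Their length $\Delta_l$ lies in $[c\rho^{t_l},\rho^{t_l}]$. For some value of the coordinates outside $S$, one of the resulting boxes meets $U'$ in relative measure at least $v$.

Draw $x,x'$ independently and uniformly from this box. Applying Cauchy–Schwarz once in each coordinate gives the box inequality: all $2^{\#S}$ corners spanned by $x,x'$ lie in $U'$ with probability at least $v^{2^q}$. With $\zeta=v^{2^q}/(4q)$, the probability that $|x_l-x_l'|<\zeta\Delta_l$ for some $l\in S$ is at most half of this. So some choice has all corners in $U'$ and all $|x_l-x'_l|\ge\zeta\Delta_l$.

Take the alternating sum over these corners. By (S.3), corners that differ only in coordinate $\varphi(m)$ share a leaf of tree $m$. The sum of $f$ therefore vanishes. Up to sign, the sum of $f_0$ is an integral of $\partial_Sf_0$, so its absolute value is at least $c\zeta^q\rho^{|t|}\ge c\zeta^q\rho$.

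This is impossible if $\delta=2^{-q}c\zeta^q\rho$. For that $\delta$, the error is thus at least $\delta$ on a set of measure at least $v$. The lemma follows. ∎

## S.3 Proof of Lemma 3.3

Let $L=2^\ell$ be the largest power of two with $L^{3q}\le c_2\Lambda/\log n$, for a small constant $c_2$. Let $J$ be the smallest integer with $2^{(d+2)J}\ge Ln/\log n$. Put $k_*=2^{dJ}/L$ and $\delta=2^{-J}L^q$. Then
$$k_*\log n\asymp n4^{-J}\asymp F/\Gamma.\tag{S.4}$$
We may assume $p\ge n^2$, $L\ge2$ and $q\ell\le(d-1)J/2$.

**Step 1: Haar decomposition.** Let $E_i$ average a function of one variable over dyadic intervals of length $2^{-i}$. Put $D_0=E_0$, $D_i=E_i-E_{i-1}$ and $D_\nu=\bigotimes_lD_{\nu_l}$ for $\nu\in\mathbb N_0^q$. Then $f_0=\sum_\nu D_\nu f_0$. The term $D_\nu f_0$ is constant on the cells of the *grid* $\nu$, which have sides $2^{-\nu_l}$. Moreover,
$$\|D_\nu f_0\|_\infty\le2^{-|\nu|}\|\partial_{\operatorname{supp}\nu}f_0\|_\infty .$$
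Only *admissible* indices, those with $\operatorname{supp}\nu\in\mathcal I$, contribute.

We use the following fact twice. If $M$ integer boxes $[0,e^m]$ contain every admissible $\nu$ with $|\nu|\le J_0$, then
$$\sum_{\nu\text{ admissible and in no box}}2^{-|\nu|}\le C2^{-J_0}.\tag{S.5}$$
Indeed, such a $\nu$ exceeds each $e^m$ in some coordinate $\varphi(m)$. So $\nu\ge\nu^\varphi$, where $\nu^\varphi_l=\max_{\varphi(m)=l}(e^m_l+1)$ and an empty maximum is zero. The index $\nu^\varphi$ is admissible and in no box, so $|\nu^\varphi|>J_0$. Now sum a geometric series for each of the at most $q^M$ maps $\varphi$.

Take an optimal cover of $\mathcal P$, enlarged so that $|a^m|=d$ for every $m$. Define, coordinatewise,
$$\bar a^m=\lceil Ja^m\rceil,\qquad \underline a^m=(\bar a^m-\ell)_+ .$$
The boxes $[0,\bar a^m]$ contain all admissible $\nu$ with $|\nu|\le J$. The boxes $[0,\underline a^m]$ contain all those with $|\nu|\le J-q\ell$, as one sees by adding $\ell$ to each nonzero coordinate.

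Assign the admissible indices as follows.

- If $\nu\le\underline a^m$ for some $m$, assign $\nu$ to one such pair $(m,0)$.
- Otherwise, suppose $\nu\le\bar a^m$ for some $m$ and $|\nu|\le dJ-q\ell$. Since $|\bar a^m|\ge dJ$, some $l$ has $\nu_l\le\bar a^m_l-\ell$. Assign $\nu$ to one such pair $(m,l)$.
- Drop all other indices.

Let $\psi_{m,l}$ be the sum of the terms assigned to $(m,l)$, and let $\bar f=\sum_{m,l}\psi_{m,l}$. The indices with $|\nu|>dJ-q\ell\ge(d+1)J/2$ contribute $O(2^{-J})$. Together with (S.5), this gives
$$\|\bar f-f_0\|_\infty\le C2^{-J},\qquad\|\psi_{m,l}\|_\infty\le C\delta\quad(l\ge1).\tag{S.6}$$

**Step 2: The forests.** Tree $m$ first builds the grid $\underline a^m$ by midpoint splits. Call its cells *sites*. The total number of sites is $R\le Ck_*$.

At each site, split successively at $1/2$ on a tuple $u$ of $q-1$ noise predictors. A point takes route $l<q$ if the $l$-th of them is the first to exceed $1/2$. It takes route $q$ if none does. The route probabilities $w_l$ are at least $2^{-q}$.

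On route $l$, if $\bar a^m_l\ge\ell$, refine to the grid obtained from $\bar a^m$ by lowering its $l$-th coordinate by $\ell$. Otherwise $\psi_{m,l}=0$, and we do not refine. Give the leaves on route $l$ the values of $\psi_{m,0}+\psi_{m,l}/w_l$, which is constant on each of them.

This forest has size at most $Ck_*$, depth at most $C\log n$ and bounded leaf values. If site $r$ uses the tuple $u_r$, its function is $\bar f+\sum_rh_{r,u_r}$, where
$$h_{r,u}(x)=1\{x\in\text{site }r\}\sum_{l=1}^q\Big(\frac{1\{\text{route }l\}}{w_l}-1\Big)\psi_{m,l}(x).$$
Each $h_{r,u}$ is bounded by $C\delta$ and has mean zero given the relevant coordinates. We identify functions with their vectors of values on the sample.

By Chernoff's bound, w.h.p. every site contains at most $n_*=2n2^{-dJ}L^q$ observations. For small $c_2$, then,
$$\|h_{r,u}\|^2\le C\delta^2n_*\le CL^{3q}\log n\le\Lambda/4.\tag{S.7}$$

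**Step 3: Prior mass.** Reserve a separate block of $2N$ noise predictors for each position of each site, where $N=\lfloor(p-q)/(2qR)\rfloor\ge p/n$. W.h.p. every block contains $N$ predictors with no observation in $(1/2,1/2+n^{-3}]$. Keep these. Also w.h.p., no relevant coordinate of an observation lies within $n^{-3}$ of one of the dyadic cutpoints, and $\|\epsilon\|^2\le2n$.

Moving the cutpoints up by at most $n^{-3}$ then leaves the partition of the sample unchanged. Moving the leaf values by at most $n^{-2}$ changes $\log\mathcal L$ by $o(1)$. By Condition P, this neighborhood of one forest has prior mass at least
$$p^{-(q-1)R-q-A_0}e^{-Ck_*\log n}.$$
The $N^{(q-1)R}$ choices of tuples give disjoint neighborhoods. Since $N/p\ge1/n$ and $\Lambda\le k_*$,
$$Z\ge e^{-Ck_*\log n}\operatorname*{avg}_{u_1,\dots,u_R}\mathcal L\Big(\bar f+\sum_rh_{r,u_r}\Big).\tag{S.8}$$

**Step 4: Factorization.** With $b_0=\bar f-f_0$ and $h_r=h_{r,u_r}$,
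$$\log\mathcal L=\langle\epsilon,b_0\rangle-\tfrac12\|b_0\|^2+\sum_r\big(\langle\epsilon,h_r\rangle-\tfrac12\|h_r\|^2\big)-\Big[\sum_r\langle b_0,h_r\rangle+\sum_{r<r'}\langle h_r,h_{r'}\rangle\Big].$$
By (S.6), the first two terms together are at least $-Cn4^{-J}$ w.h.p.

Each observation lies in $M$ sites, and different sites use different predictors. The bracket is therefore a sum of $n$ independent centered terms bounded by $C\delta^2$. Apply Hoeffding's inequality and a union bound over at most $p^{qR}$ choices. W.h.p. the bracket is at most $C\delta^2\sqrt{nR\Lambda}=o(n4^{-J})$ for all of them. Hence
$$\log Z\ge-CF/\Gamma+\sum_r\log Y_r,\qquad Y_r=\operatorname*{avg}_u\,e^{\langle\epsilon,h_{r,u}\rangle-\|h_{r,u}\|^2/2}.\tag{S.9}$$

**Step 5: Second moment.** We have $E(Y_r\mid X)=1$ and $E(Y_r^2\mid X)=\operatorname{avg}_{u,u'}e^{\langle h_{r,u},h_{r,u'}\rangle}$.

Consider first tuples with no common predictor. Hoeffding's inequality and a union bound show that w.h.p., for all such pairs and all $r$,
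$$|\langle h_{r,u},h_{r,u'}\rangle|\le C\delta^2\sqrt{n_*\Lambda}\le C\Lambda^{3/2}n_*^{-1/2}\le n^{-1/(2d+4)}.$$
The other pairs form a fraction at most $q/N\le qp^{-1/2}$. By (S.7), each of their terms is at most $p^{1/4}$. Thus $\operatorname{Var}(Y_r\mid X)\le Cn^{-1/(2d+4)}$.

By the Chebyshev and Markov inequalities, w.h.p. at most $Rn^{-1/(4d+8)}$ sites have $Y_r<1/2$. By Jensen's inequality, (S.7) and the Gaussian tail bound, w.h.p. every site satisfies
$$\log Y_r\ge\langle\epsilon,\operatorname{avg}_uh_{r,u}\rangle-\Lambda/8\ge-C\Lambda .$$
So $\sum_r\log Y_r\ge-R$. Now (S.4) and (S.9) finish the proof. ∎

## S.4 Proof of Theorem 3.4

Let $\eta_0=(2-d)/(2d+4)$ if $d<2$, and $\eta_0=1/(d+2)$ otherwise. Put $n_0=n^{1-\eta_0}/K$. Then $n_0\ge n^{1/(d+2)}$, and $n_0\ge Kn^{\eta_0}$ if $d<2$.

Call a split *balanced* if both children contain at least $n_0$ observations. We prove (b) in a stronger form, counting only noise predictors that have a balanced split. By Lemmas S.1 and 3.3, we may restrict attention to $\mathcal G$.

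**Step 1: Balanced splits are costly.** Fix the tree structures, and suppose some tree has at least $k\ge1$ balanced splits. It then has $k+1$ disjoint nodes, each with at least $n_0$ observations.

Condition on the leaf values of the other trees, and let $v=n_0^{-1/2}$. Integrating the value of a leaf with $n'$ observations contributes a factor at most $(1+2v\tau^2n')^{-1/2}$ to $Ee^{-v\|b\|^2}$. Since $\prod_i(1+z_i)\ge1+\sum_iz_i$ for $z_i\ge0$, the conditional prior probability of $\|b\|^2\le4B$ is at most
$$e^{4vB}(1+2v\tau^2n_0)^{-k/2}.$$
For $k\ge K\Lambda^{-C}$, this is at most $e^{-ck\log n}$. By (S.1), for any such sequence $k$, w.h.p.
$$Z(\mathcal G,\ \text{some tree has at least }k\text{ balanced splits})\le e^{-ck\log n}.\tag{S.10}$$

**Step 2: Sign patterns.** Given a forest $f$ and $\delta>0$, define $w\in\{-1,0,1\}^n$ by
$$w_i=\operatorname{sign}(f-f_0)(x_i)\,1\{|f-f_0|(x_i)\ge\delta\}.$$
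Let $\mathcal V(k,r,\delta)$ collect these vectors over forests with at most $k$ splits per tree and at most $r\le n$ noise predictors. For any design,
$$\#\mathcal V(k,r,\delta)\le e^{Ck\log n+2r\Lambda}.\tag{S.11}$$
To see this, choose the noise predictors in at most $(p+1)^r$ ways. Then choose the shapes and the rules on the sample in at most $n^{Ck}$ ways. Finally, $2n$ hyperplanes cut the space of at most $M(k+1)$ leaf values into at most $n^{Ck}$ faces.

The Vapnik–Chervonenkis inequality (Devroye et al., 1996, Theorem 12.5) applies to a class of sets with at most $G$ traces on any $n$ points. It says that empirical and true probabilities differ somewhere in the class by more than $\kappa$ with probability at most $8Ge^{-n\kappa^2/32}$. Combine this with (S.11) and Lemma 3.2. W.h.p., for all $1\le k\le K$ and all forests with at most $k$ splits per tree,
$$\#\{i:|f-f_0|(x_i)\ge\kappa k^{-1/d}\}\ge\kappa n.\tag{S.12}$$

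If a forest omits a relevant predictor $l$, it is constant in direction $l$, while $|\partial_lf_0|\ge c$ on $Q$. Thus $P_x(|f-f_0|\ge c)\ge c$. The same inequality shows that w.h.p. all such forests of size at most $4F$ have $\|b\|^2\ge cn>4B$. This proves (a).

**Step 3: Reduction.** At each unbalanced split of $\theta\in\mathcal G$, delete the smaller child and replace the node by the other child. The reduced forest $f^\circ$ has exactly the balanced splits of $\theta$. It agrees with $f$ at all but at most
$$4Fn_0=4n^{1-\eta_0}\log n$$
observations.

**Step 4: Forests with few noise predictors.** For a small constant $c_3$, set
$$k_0=\lfloor c_3\kappa^4K\rfloor,\qquad r_0=c_3\kappa^4F/\Lambda,\qquad\delta_0=\kappa k_0^{-1/d}.$$
Let $\mathcal C$ consist of the forests in $\mathcal G$ with fewer than $k_0$ balanced splits in each tree and at most $r_0$ noise predictors having a balanced split.

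For $\theta\in\mathcal C$, let $w\in\mathcal V(k_0,r_0,\delta_0)$ be the sign pattern of $f^\circ$. Use (S.12) where $f=f^\circ$ and Cauchy–Schwarz elsewhere:
$$\langle b,w\rangle\ge\delta_0(\kappa n-4Fn_0)-\sqrt{16Fn_0B}\ge\kappa\delta_0n/2.$$
The last inequality holds because $\kappa\delta_0n\ge\kappa^2\sqrt{nF}$.

Let $\mathcal T$ be the event that $\langle\epsilon,w\rangle\le\kappa\delta_0n/4$ for all $w\in\mathcal V(k_0,r_0,\delta_0)$. Since $\kappa^2\delta_0^2n\ge\kappa^4F$, the bound (S.11) gives
$$P(\mathcal T^c\mid X)\le\exp(Cc_3\kappa^4F-\kappa^4F/32)\to0.$$
Weighting by $\mathcal L(\theta)$ changes the law of $\epsilon$ to $N(b,I)$. On the event (S.12), therefore,
$$E\{1_{\mathcal T}Z(\mathcal C)\mid X\}\le e^{-\kappa^4F/32}.$$

Combine this with (S.10) at $k=k_0$ and with Lemma S.1. W.h.p., the forests with at most $r_0$ noise predictors having a balanced split contribute at most $e^{-c\kappa^4F}$ to $Z$. By Lemma 3.3, $Z\ge e^{-CF/\Gamma}$. If the constant in (1) is large enough, then $C/\Gamma\le c\kappa^4/2$. This proves (b).

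**Step 5: The error.** Apply (S.10) with $k=\lceil CK/\Gamma\rceil\le K$ and $C$ large. With posterior probability tending to one, every tree has fewer than $k$ balanced splits. By (S.12) and Step 3,
$$\|b\|^2\ge\tfrac12\kappa^3nk^{-2/d}\ge c\kappa^3F\,\Gamma^{2/d}.$$
This is at least $F\Gamma^{1/d}$ if the constant in (1) is large enough, which proves (c). ∎

## S.5 Proof of Theorem 3.5

Assume without loss of generality that $\lambda\ge1/2$. The idea is to move the errors and the leaf values together along the contrast of one noise split. The residuals stay fixed while the inclusion probability of that predictor rises.

For fixed $X$, let $Z^*(\epsilon)=Z(\mathcal G)$. Let $Z^*_{-j}(\epsilon)$ be the contribution to it of forests that do not use $j$, and put $\pi_j^*=1-Z^*_{-j}/Z^*$. Let $\bar b(\epsilon)$ be the mean of $b$ under the posterior restricted to $\mathcal G$. Then
$$\nabla\log Z^*=\bar b,\qquad\|\bar b\|^2\le4B.$$

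**Step 1: Contrasts.** Let $D=\lceil\log_2n\rceil$. The probability that some $n_0$ observations agree on some $D$ noise predictors is at most
$$(2p)^D\binom n{\lceil n_0\rceil}2^{-D\lceil n_0\rceil}\le\frac{(2p)^D}{\lceil n_0\rceil!}\to0.$$
Work with designs for which this does not happen.

A balanced split on a binary predictor $j$ has no ancestor that splits on $j$. Its set $A$ of observations is therefore determined by a box in the relevant coordinates and by the values of at most $D$ *other* noise predictors. Let $\mathcal A_j$ be the family of all such sets. It does not depend on column $j$ of $X$, and
$$\sum_j\#\mathcal A_j\le p(n+1)^{2q}(2p+1)^D\le e^H,\qquad H=C\Lambda^2.$$

Call $(A,j)$ balanced if $A\in\mathcal A_j$ and each value of predictor $j$ occurs at least $n_0$ times in $A$. Let $h_{A,j}$ be the unit vector obtained by centering $\chi_i=2x_{ij}-1$ on $A$, setting it to zero off $A$, and normalizing. The norm before normalization is at least $\sqrt{2n_0}$. The entries of $h_{A,j}$ are at most $n_0^{-1/2}$ in absolute value.

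Contrasts of distinct nodes of one tree are orthogonal. Either the nodes are disjoint, or one contrast is constant on the support of the other, which sums to zero.

**Step 2: Two uniform bounds.** Put $z_0=5\sqrt H$. We claim that w.h.p., for all balanced $(A,j)$ and $h=h_{A,j}$,
$$|\langle\epsilon,h\rangle|\le2\sqrt H,\tag{S.13}$$
$$Z^*_{-j}(\epsilon+zh)\le e^2Z^*_{-j}(\epsilon)\quad\text{for }|z|\le z_0.\tag{S.14}$$
Given $X$, (S.13) fails with probability at most $2e^{-H}$.

For (S.14), condition on $\epsilon$ and on all columns except $j$. This fixes $A$. It also fixes the posterior restricted to forests in $\mathcal G$ that do not use $j$; write $E_{-j}$ for its expectation. Let $\Psi=\sum_{i\in A}\chi_i(b_i-\operatorname{avg}_Ab)$. For balanced $(A,j)$,
$$\frac{Z^*_{-j}(\epsilon+zh)}{Z^*_{-j}(\epsilon)}=E_{-j}e^{z\langle h,b\rangle}\le G:=E_{-j}\exp\Big(\frac{z_0|\Psi|}{\sqrt{2n_0}}\Big).$$
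The $\chi_i$ are independent random signs, and $\|b\|^2\le4B$. Jensen's inequality and Hoeffding's lemma give
$$E_\chi G^H\le2\exp(H^2z_0^2B/n_0)\le2e.$$
The last step uses $d<2$, through $n_0\ge Kn^{\eta_0}$. So $P(G>e^2)\le2e^{1-2H}$, and a union bound proves (S.14).

**Step 3: A joint translation.** Let $\phi$ be the standard normal density on $\mathbb R^n$. Given $X$, the errors and a draw from the restricted posterior have joint law
$$\mu(d\epsilon,d\theta)=1_{\mathcal G}(\theta)\,\frac{\phi(\epsilon-b)}{Z^*(\epsilon)}\,d\epsilon\,\Pi(d\theta).$$
Call $(\epsilon,\theta,j)$ a *starting triple* if:

- (S.13) and (S.14) hold and $Z^*(\epsilon)\ge e^{-F}$;
- $\theta\in\mathcal G$ and $\|b\|^2\le B$;
- $j$ is a noise predictor with a balanced split in $\theta$.

The *mass* of a set of triples is its $\mu$-measure, summed over $j$ and averaged over the designs of Step 1. By Lemmas S.1 and 3.3 and the strong form of Theorem 3.4(b), the starting triples have mass at least $r_0/2$.

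For each such triple, choose one balanced split on $j$ by a fixed rule that depends only on $X$ and the tree structures. Let $h$ be its contrast. Add $z$ times the value of $h$ on each child to all leaves below that child. This changes $b$ to $b+zh$. It translates the vector $\boldsymbol\mu$ of leaf values by $z\mathbf e$, where $\|\mathbf e\|^2\le(4F+1)/n_0$.

Choose the sign of $h$, and with it that of $\mathbf e$, so that $\langle\boldsymbol\mu,\mathbf e\rangle\le0$. For $0\le z\le z_0$, the new forest $\theta_z$ lies in $\mathcal G$. Its Gaussian prior density is at least half that of $\theta$, because $z_0^2\|\mathbf e\|^2\to0$.

For fixed structures, $j$, sign and $z$, the map
$$(\epsilon,\theta)\mapsto(\epsilon+zh,\theta_z)$$
is a translation of the continuous variables, and it preserves $\epsilon-b$. It thus multiplies the density of $\mu$ by at least
$$\tfrac12e^{-g(z)},\qquad g(z)=\log\frac{Z^*(\epsilon+zh)}{Z^*(\epsilon)}.\tag{S.15}$$
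Each image triple has at most two preimages, one for each sign.

**Step 4: Most paths cross a fixed level.** Put $T=2+\log\{2/(1-\lambda)\}$. Consider the starting triples with $g(z_0)\le T+1$. Their images at $z_0$ satisfy $|\langle\epsilon+z_0h,h\rangle|\ge3\sqrt H$, so they violate (S.13).

A forest in $\mathcal G$ uses at most $4F$ predictors. The images therefore have mass at most $8Fe^{-H}$. By (S.15), these starting triples have mass at most $32Fe^{T+1-H}=o(1)$.

The remaining triples have mass at least $r_0/4$. Since $g(0)=0$ and $g(z_0)>T+1$, each of them satisfies
$$1\le\int_0^{z_0}|\langle h,\bar b(\epsilon+zh)\rangle|\,1\{T\le g(z)\le T+1\}\,dz.\tag{S.16}$$
Whenever $g(z)\ge T$, we have $Z^*(\epsilon+zh)\ge e^{-F}$. By (S.14), we also have
$$1-\pi^*_j(\epsilon+zh)\le e^{2-g(z)}\le(1-\lambda)/2.$$

**Step 5: Counting.** If $Z^*(\epsilon)\ge e^{-F}$, let $\mathcal J(\epsilon)$ be the set of noise predictors with $\pi_j^*\ge(1+\lambda)/2$. Otherwise let it be empty.

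Integrate (S.16) over the remaining triples. For each $z$, change variables using (S.15). This gives
$$\frac{r_0}4\le4e^{T+1}z_0\,E\int\sum_{j\in\mathcal J(\epsilon)}|\langle h_{\theta,j},\bar b(\epsilon)\rangle|\,d\mu .$$
Here $h_{\theta,j}$ is the chosen contrast, or zero if $j$ has no balanced split in $\theta$.

Bessel's inequality in each tree gives $\sum_j\langle h_{\theta,j},\bar b\rangle^2\le4MB$. By Cauchy–Schwarz, the sum in the display is at most $(4MB\,\#\mathcal J)^{1/2}$. Hence
$$E(\#\mathcal J)\ge c\,e^{-2T}\frac{r_0^2}{HB}\ge c\,e^{-2T}\frac{\kappa^8F}{\Lambda^5}\ge\frac K{\Lambda^{C}}.$$

Finally, $\#\mathcal J\le8F$ always, because $\sum_j\pi_j^*\le4F$. On the event of Lemma S.1, every $j\in\mathcal J$ satisfies $\pi_j\ge(1-2e^{-2F})\pi_j^*>\lambda$. The complement of that event contributes at most $CFe^{-F}$ to $E(\#\mathcal J)$.

So $\mathrm{FP}_\lambda$ dominates a random variable that takes values in $[0,8F]$ and has mean at least $K/(2\Lambda^C)$. Such a variable is at least $K/(4\Lambda^C)$ with probability at least $K/(32F\Lambda^C)$. Both bounds follow on enlarging the exponent to $C'$. Since $d>1$, we have $K/\Lambda^{C'}\ge n^{1/3}$ for small $\eta$. ∎
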